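# A Szegő theorem for the singular values of a finite Hilbert transform defined on several intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the finite Hilbert transform between two disjoint unions of intervals, arranged in any order and carrying an arbitrary finite measure. We prove that its singular values are $e^{-\gamma n+O(1)}$, where $\gamma$ is the modulus of the corresponding condenser, if and only if the measure satisfies the Szegő condition. In that case the $O(1)$ term is given, up to $o(1)$, by the zeros of a Riemann Theta function on a line. For weights of Jacobi type we compute the next correction, with error $O(n^{-2})$. For the interior problem of tomography, this shows that the error which Bertola, Katsevich and Tovbis bounded by $O(n^{-1/2})$ has exact order $1/n$.

## 1. Introduction

Let $a_1<\dots<a_{2g+2}$, $g\ge1$, and $I_j=[a_{2j+1},a_{2j+2}]$, $j=0,\dots,g$. Distribute these intervals in any order between two nonempty sets $E$ and $F$, and put $I=E\cup F$. Define $\mathbf s=(s_0,\dots,s_g)$ by $s_j=1$ if $I_j\subset E$ and $s_j=-1$ if $I_j\subset F$. Let $\mu$ be a finite positive measure on $I$, and let $\rho$ be the density of its absolutely continuous part. Consider the finite Hilbert transform

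$$T:L^2(E,\mu)\to L^2(F,\mu),\qquad (Tf)(y)=\frac1{2\pi}\int_E\frac{f(x)\,d\mu(x)}{x-y}.\tag{1.1}$$

It is a Hilbert–Schmidt operator. We write $\lambda_1\ge\lambda_2\ge\dots$ for its singular values and $f_n,h_n$ for its real normalized singular functions, $Tf_n=\lambda_nh_n$.

For two intervals with Lebesgue measure, the asymptotics of $\lambda_n$ was found by Katsevich and Tovbis [3]. Bertola, Katsevich and Tovbis [1] treated the case where $E$ consists of the two outer intervals, with a particular analytic weight. They proved that $-\ln\lambda_n$ is linear in $n$ up to $O(1)$, and that it lies within $O(n^{-1/2})$ of a zero of a Theta function. For a general arrangement they later showed that $(\lambda_n)\in\ell^p$ for all $p>0$, and that continuous spectrum appears if $E$ and $F$ touch [2]. We know of no asymptotic formula for general arrangements or general weights. This paper has two goals:

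- to find, for every arrangement, all measures for which asymptotics of this kind holds;
- to determine the true size of the error.

We need some notation from potential theory. For a real vector $\mathbf m$ with $\sum m_j=0$, let $\eta_{\mathbf m}$ be the real measure that has mass $m_j$ on $I_j$ and whose potential $V_{\mathbf m}(z)=-\int\ln|z-x|\,d\eta_{\mathbf m}(x)$ is constant on each $I_j$. Call this constant $(Q\mathbf m)_j$. The form $\mathbf m\cdot Q\mathbf m'$ is the mutual energy, so it is symmetric and positive definite. Moreover,

$$\int\frac{d\eta_{\mathbf m}(x)}{z-x}=\frac{P_{\mathbf m}(z)}{R(z)},\qquad R(z)=\prod_l(z-a_l)^{1/2}\sim z^{g+1},$$

where $P_{\mathbf m}$ is a polynomial of degree at most $g-1$. The equilibrium charges $\mathbf q$ and the modulus $\gamma>0$ of the condenser $(E,F)$ are determined by

$$\textstyle\sum q_j=0,\qquad\mathbf s\cdot\mathbf q=2,\qquad Q\mathbf q=\frac\gamma2\,\mathbf s+v\,(1,\dots,1),\quad v\in\mathbb R.\tag{1.2}$$

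By the maximum principle and Hopf's lemma (in the variable $\sqrt{z-a_l}$ at the endpoints), $\eta_{\mathbf q}$ has sign $s_j$ on $I_j$ and $P_{\mathbf q}$ has no zeros on $I$. Put $\eta=|\eta_{\mathbf q}|$. The *Szegő condition* is $\int\ln\rho\,d\eta>-\infty$, or equivalently $\int_I|R|^{-1}\ln\rho\,dx>-\infty$.

Let $\Lambda=\{\mathbf m\in\mathbb Z^{g+1}:\sum m_j=0\}$ and

$$\Theta(\mathbf c)=\sum_{\mathbf m\in\Lambda}e^{-\mathbf m\cdot Q\mathbf m+\mathbf c\cdot\mathbf m}.$$

This function depends on $\mathbf c\in\mathbb C^{g+1}$ only modulo $(1,\dots,1)$. We show in Section 4 that for real $\mathbf b$ there is a unique nondecreasing real sequence $\kappa_n=\kappa_n(\mathbf b)$, $n\in\mathbb Z$, such that

$$\Theta(\mathbf b+\kappa\mathbf s)=C\prod_{n\ge1}\bigl(1+e^{2(\kappa-\kappa_n)}\bigr)\prod_{n\le0}\bigl(1+e^{2(\kappa_n-\kappa)}\bigr).\tag{1.3}$$

As in [1], we call the $\kappa_n$ *approximate eigenvalues*. Formula (1.3) fixes their labelling, and $\kappa_n-\gamma n$ is a bounded quasi-periodic sequence. Finally, for a real measure $\omega$ on $I$, define the vector $\mathbf b[\omega]$, with zero sum, by

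$$\mathbf b[\omega]\cdot\mathbf m=\int\frac{P_{\mathbf m}}{P_{\mathbf q}}\,d\omega,\qquad\mathbf m\in\Lambda.\tag{1.4}$$

**Theorem 1.1.** *Let $\mu$ be any finite positive measure on $I$.*

1. *If the Szegő condition holds, put $\omega_0=(\ln\rho)\,\eta$ and $\mathbf b_0=\mathbf b[\omega_0]$. Then $-\ln\lambda_n=\kappa_n(\mathbf b_0)+o(1)$ as $n\to\infty$.*
2. *If the Szegő condition fails, then $e^{\gamma n}\lambda_n\to0$.*

*In particular, $\lambda_n=e^{-\gamma n+O(1)}$ if and only if the Szegő condition holds.*

We say that $\mu$ is of *Jacobi type* if $d\mu=\rho_0(x)\prod_l|x-a_l|^{\alpha_l}dx$, where $\alpha_l>-1$ and $\rho_0$ is positive and real analytic on each $I_j$.

**Theorem 1.2.** *Let $\mu$ be of Jacobi type. Put $\omega_1=\frac18\sum_l(4\alpha_l^2-1)\delta_{a_l}$ and $\mathbf b_1=\mathbf b[\omega_1]$. Then*

$$-\ln\lambda_n=\kappa_n(\mathbf b_0+\mathbf b_1/n)+O(n^{-2})=\kappa_n(\mathbf b_0)+O(n^{-1}).\tag{1.5}$$

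*Suppose that all $|\alpha_l|\le\frac12$, with strict inequality for at least $g$ indices. Then there are $c,C>0$ such that for large $n$*

$$c/n\le-\ln\lambda_n-\kappa_n(\mathbf b_0)\le C/n.\tag{1.6}$$

Neither theorem assumes that the singular values are simple. Under a separation hypothesis we also obtain the asymptotics of $f_n,h_n$ in $L^2(\mu)$ (Theorem 6.4).

From [1], which builds on [8], we take the Riemann–Hilbert problem (RHP), the Theta function model, and the idea of counting eigenvalues by a contour integral. The main difference is that we open no lenses. Each interval has a conformal coordinate in which the large parameter becomes the degree of an orthogonal polynomial for a *fixed* measure. These polynomials give a parametrix around the whole interval, and the classical Szegő theorem gives the matching.

Orthogonal polynomials have served as local parametrices in other problems, see [11]. Theorem 1.1 is an analogue of Widom's theorem [4] for polynomials on several intervals. Szegő conditions occur in related problems for Markov functions [5] and Cauchy biorthogonal polynomials [6]. Zeros of Theta functions also describe eigenvalues of Toeplitz operators on multiply connected domains [7].

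Section 2 specializes the results to tomography. Section 3 introduces the RHP, and Section 4 solves the model problem. The two problems are compared in Section 5, and the theorems are proved in Section 6. The classical results that we use are stated in Appendix A.

## 2. Application to the interior problem of tomography

In the interior problem with prior knowledge, the unstable step is the inversion of

$$f\mapsto-\frac{W(y)}\pi\int_E\frac{f(x)\,dx}{W(x)(x-y)},\qquad W(x)=\sqrt{(a_{2g+2}-x)(x-a_1)},$$

acting from $L^2(E,1/W)$ to $L^2(F,1/W)$, where $E=I_0\cup I_g$; see [1, Sections 1, 2]. Its singular values are $2\lambda_n$, with $\rho=1/W$ on $E$ and $\rho=W$ on $F$. This measure is of Jacobi type, with $\alpha_1=\alpha_{2g+2}=-\frac12$ and the other $2g$ exponents equal to zero. Hence (1.5) and (1.6) hold with $\omega_1=-\frac18\sum_{l=2}^{2g+1}\delta_{a_l}$.

In this case the model problem of [1] and ours differ only by diagonal factors. Thus the $\kappa_n(\mathbf b_0)$ are the approximate eigenvalues of [1], and $\gamma=i\pi/\tau_{11}$ in the notation used there. Our proofs do not rely on this identification.

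## 3. The operator $T$ and the RHP

Subscripts $\pm$ denote boundary values on $I$ from above and below, $\mathbb 1$ is the identity matrix, and $\sigma_1,\sigma_3$ are the Pauli matrices.

Fix $\kappa\in\mathbb C$. A row $(A,B)$, holomorphic near $I_j$ but off $I_j$, is called *admissible at* $I_j\subset E$ if

$$B(z)\qquad\text{and}\qquad A(z)-\frac{e^\kappa}{2\pi}\int_{I_j}\frac{B(x)\,d\mu(x)}{x-z}$$

extend holomorphically to $I_j$. For $I_j\subset F$, interchange $A$ and $B$. Admissibility is preserved by linear combinations with coefficients holomorphic near $I_j$.

**Riemann–Hilbert Problem 3.1.** *Given $w\in\mathbb C\setminus I$, find a row $(A,B)$ that is holomorphic in $\overline{\mathbb C}\setminus(I\cup\{w\})$, vanishes at infinity, is admissible at every $I_j$, and satisfies $(A,B)=(\frac1{z-w},0)+O(1)$ as $z\to w$.*

Let $\mathcal C$ be a union of small counterclockwise loops around the components of $E$. Put $x_n=-\ln\lambda_n$ and introduce the smoothed counting function

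$$\mathcal N(\kappa)=\sum_{n\ge1}\Phi(\kappa-x_n),\qquad\Phi(x)=\frac1{1+e^{-2x}}.$$

**Proposition 3.2.** *Suppose that $\kappa$ is not a pole of $\mathcal N$ and that RHP 3.1 has a solution for all $w\in\mathcal C$. Let $r(w)$ be the value of $A(z)-\frac1{z-w}$ at $z=w$. Then*

$$\mathcal N(\kappa)=-\frac1{2\pi i}\oint_{\mathcal C}r(w)\,dw.$$

*Proof.* By Liouville's theorem,

$$A=\frac1{z-w}+\frac{e^\kappa}{2\pi}\int_E\frac{B\,d\mu}{x-z},\qquad B=\frac{e^\kappa}{2\pi}\int_F\frac{A\,d\mu}{y-z}.$$

With $e_w(y)=1/(y-w)$, this gives

$$A|_F=(1+e^{2\kappa}TT^*)^{-1}e_w,\qquad B|_E=-e^\kappa T^*(A|_F).\tag{3.1}$$

Expanding in singular functions,

$$r(w)=-\frac1{2\pi}\sum_n\frac{e^{2\kappa}\lambda_n}{1+e^{2\kappa}\lambda_n^2}\int_E\frac{f_n\,d\mu}{x-w}\int_F\frac{h_n\,d\mu}{y-w}.$$

The series converges uniformly on $\mathcal C$ by Bessel's inequality. It remains to use $\frac1{2\pi i}\oint_{\mathcal C}\frac{dw}{(x-w)(y-w)}=\frac1{x-y}$ and $(Tf_n,h_n)=\lambda_n$. ∎

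## 4. Solvability of the model problem

### 4.1 Solution in terms of Theta functions

Let $\mathbf c\in\mathbb C^{g+1}$. A row $X$ satisfies the *model conditions* on $I_j$ if it has continuous boundary values on the interior of $I_j$ and

$$X_+=X_-\begin{pmatrix}0&ie^{-c_j}\\ ie^{c_j}&0\end{pmatrix},\qquad X=O(|z-a_l|^{-1/4})\ \text{ at the endpoints}.\tag{4.1}$$

**Riemann–Hilbert Problem 4.1 (model problem).** *Find a $2\times2$ matrix $S(z,w)$, holomorphic in $z\in\overline{\mathbb C}\setminus(I\cup\{w\})$ and vanishing at infinity, whose rows satisfy (4.1) and for which $S=\frac{\mathbb 1}{z-w}+O(1)$ as $z\to w$.*

Define $u(z)$ by $u(z)\cdot\mathbf m=\int_{a_1}^zP_{\mathbf m}/R$. For $\mathbf m\in\Lambda$, the function $U_{\mathbf m}=e^{u\cdot\mathbf m}$ is single-valued in $\overline{\mathbb C}\setminus I$, and

$$|U_{\mathbf m}|=e^{(Q\mathbf m)_0-V_{\mathbf m}},\qquad U_{\mathbf m+}U_{\mathbf m-}=e^{2(Q\mathbf m)_0-2(Q\mathbf m)_j}\ \text{ on }I_j.\tag{4.2}$$

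A shift of the summation index gives

$$\Theta(\mathbf c+2Q\mathbf k)=e^{\mathbf k\cdot Q\mathbf k+\mathbf c\cdot\mathbf k}\,\Theta(\mathbf c),\qquad\mathbf k\in\Lambda.\tag{4.3}$$

Let $\beta(z)=\prod_j\bigl(\frac{z-a_{2j+2}}{z-a_{2j+1}}\bigr)^{1/4}$ with $\beta(\infty)=1$. The following formula is a form of the Szegő kernel with characteristics [9, 10].

**Lemma 4.2.** *If $\Theta(\mathbf c)\ne0$, then RHP 4.1 is solved by*

$$\begin{aligned}
S_{11}&=\frac{\beta^2(z)+\beta^2(w)}{2\beta(z)\beta(w)(z-w)}\,\frac{\Theta(\mathbf c+u(w)-u(z))\,\Theta(0)}{\Theta(u(w)-u(z))\,\Theta(\mathbf c)},\\
S_{12}&=e^{-c_0}\frac{\beta^2(z)-\beta^2(w)}{2\beta(z)\beta(w)(z-w)}\,\frac{\Theta(\mathbf c+u(w)+u(z))\,\Theta(0)}{\Theta(u(w)+u(z))\,\Theta(\mathbf c)},
\end{aligned}\tag{4.4}$$

*where $(S_{21},S_{22})$ is obtained from $(S_{12},S_{11})$ by replacing $\mathbf c$ with $-\mathbf c$. Moreover,*

$$-\frac1{2\pi i}\oint_{\mathcal C}\Bigl[S_{11}(z,w)-\frac1{z-w}\Bigr]_{z=w}dw=\tfrac12\,\mathbf s\cdot\nabla\ln\Theta(\mathbf c).\tag{4.5}$$

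*Proof.* Let $\mathbf e_0,\dots,\mathbf e_g$ be the standard basis. In the basis $\mathbf e_j-\mathbf e_0$ of $\Lambda$, and after rescaling by $2\pi i$, $\Theta$ is the Riemann Theta function of the surface of $R$ with $A$-cycles around $I_1,\dots,I_g$. The map $u$ is its Abel map, which is odd under the exchange of sheets. For $j\ge1$,

$$\Theta(u(a_{2j+1}))=\sum_{\mathbf m}(-1)^{m_j+\dots+m_g}e^{-\mathbf m\cdot Q(\mathbf m+\mathbf e_j-\mathbf e_0)}=0,$$

because $\mathbf m\mapsto\mathbf e_0-\mathbf e_j-\mathbf m$ reverses the sign of each term. Since $\Theta(0)>0$, Theorem A.1 gives $\mathcal K\equiv\sum_ju(a_{2j+1})$.

The function $\beta^2(p)+\beta^2(w)$ is meromorphic on the surface, with simple poles at the $g+1$ points $a_{2j+1}$. It vanishes at the copy of $w$ on the second sheet and at $g$ further points $p_i$. Abel's theorem gives $\sum u(p_i)\equiv u(w)+\mathcal K$. By Theorem A.1, the $p_i$ are exactly the zeros of $\Theta(u(w)-u(p))$. Hence the zeros of the Theta functions in the denominators of (4.4) cancel, and $S_{12}$ is regular at $w$. No $p_i$ lies over $I$, because there $\beta^2$ is imaginary or infinite, while $\operatorname{Re}\beta^2(w)>0$. This gives the endpoint bound.

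On $I_j$ we have $\beta_+=i\beta_-$. Also, by (4.2) and (4.3),

$$\frac{\Theta(\mathbf c+u(w)-u_\pm)}{\Theta(u(w)-u_\pm)}=e^{c_j-c_0}\,\frac{\Theta(\mathbf c+u(w)+u_\mp)}{\Theta(u(w)+u_\mp)}.$$

These relations give the jump in (4.1). The second row follows by symmetry.

Finally, $\Theta$ is even, so the bracket in (4.5) equals $-u'(w)\cdot\nabla\ln\Theta(\mathbf c)$. Since $\frac1{2\pi i}\oint_{\mathcal C}u'\cdot\mathbf m\,dw=\frac12\mathbf s\cdot\mathbf m$, we obtain (4.5). ∎

**Lemma 4.3.** *Let $\operatorname{Im}\mathbf c=y\mathbf s$ with $|y|<\pi/2$, and put $\delta=\cos y$. Then $\Theta(\mathbf c)\neq0$, and*

$$S(z,w)=\frac{\mathbb 1}{z-w}+O(1/\delta)\tag{4.6}$$

*uniformly for bounded $\operatorname{Re}\mathbf c$ and for $z,w$ in compact subsets of $\mathbb C\setminus I$.*

*Proof.* Assume first that $\Theta(\mathbf c)\ne0$. Let $(X_1,X_2)$ be the first row of $S$, and put $J^2=\int_I(|X_{2+}|^2+|X_{2-}|^2)\,dx$. By Cauchy's formula and (4.1), both $X_1-\frac1{z-w}$ and $X_2$ are $O(J)$ on compact sets.

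The function $X_1(z)\overline{X_2(\bar z)}$ is $O(z^{-2})$ at infinity and has residue $\overline{X_2(\bar w)}$ at $w$. Its jump on $I_j$ is $ie^{c_j}(|X_{2+}|^2+|X_{2-}|^2)$. Therefore

$$\Bigl|\sum_je^{c_j}\int_{I_j}(|X_{2+}|^2+|X_{2-}|^2)\,dx\Bigr|=2\pi|X_2(\bar w)|\le CJ.$$

Taking the real part of the sum gives $\delta J^2\le CJ$, which proves (4.6) for the first row. The second row is treated in the same way.

By (4.5), the logarithmic derivative of $\kappa\mapsto\Theta(\operatorname{Re}\mathbf c+\kappa\mathbf s)$ is now locally bounded in the strip $|\operatorname{Im}\kappa|<\pi/2$. Hence this function has no zeros there. ∎

### 4.2 The approximate eigenvalues

For real $\mathbf b$, put $\mathcal N_{\mathbf b}(\kappa)=\frac12\partial_\kappa\ln\Theta(\mathbf b+\kappa\mathbf s)$.

**Proposition 4.4.** *The factorization (1.3) exists and is unique. Moreover:*

1. *$\kappa_n(\mathbf b)=\gamma n-\frac12\mathbf b\cdot\mathbf q+O(1)$, uniformly in $n$ and $\mathbf b$.*
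2. *Each $\kappa_n$ is continuous, and $\kappa_n(\mathbf b+x\mathbf s)=\kappa_n(\mathbf b)-x$. For $\mathbf k\in\Lambda$ and $\ell=\frac12\mathbf s\cdot\mathbf k$,*
$$\kappa_{n+\ell}(\mathbf b)=\gamma\ell+\kappa_n\bigl(\mathbf b+2Q(\ell\mathbf q-\mathbf k)\bigr).\tag{4.7}$$
3. *For fixed $\mathbf b$, $\ \sum_{i=1}^n\kappa_i(\mathbf b)=\frac12\gamma n^2-\frac n2\mathbf b\cdot\mathbf q+O(1)$.*

*Proof.* By (4.3), on real vectors $\Theta(\mathbf c)$ equals $\exp(\frac14\mathbf c\cdot Q^{-1}\mathbf c)$ times a positive smooth periodic function. Here $Q^{-1}$ is taken modulo $(1,\dots,1)$, so $Q^{-1}\mathbf s=2\mathbf q/\gamma$. For real $x$ it follows that

$$\ln\Theta(\mathbf b+x\mathbf s)=\frac{(x+\frac12\mathbf b\cdot\mathbf q)^2}\gamma+O(1),\qquad\mathcal N_{\mathbf b}(x)=\frac{x+\frac12\mathbf b\cdot\mathbf q}\gamma+O(1),\tag{4.8}$$

and the second estimate is uniform in $\mathbf b$.

Thus $\Theta(\mathbf b+\kappa\mathbf s)$ is a holomorphic function of $t=e^{2\kappa}\ne0$ that has order zero at $0$ and at $\infty$. Its zeros are negative by Lemma 4.3. Hadamard's theorem gives (1.3) up to an integer power of $t$. Both products are infinite by (4.8). Moving a factor from one product to the other changes the power by one, so exactly one labelling removes it.

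We now have

$$\mathcal N_{\mathbf b}(\kappa)=\sum_{n\ge1}\Phi(\kappa-\kappa_n)-\sum_{n\le0}\Phi(\kappa_n-\kappa).\tag{4.9}$$

Every term contributes positively to $\mathcal N_{\mathbf b}(x+1)-\mathcal N_{\mathbf b}(x)=O(1)$. Hence the number of $\kappa_n$ in a unit interval is uniformly bounded. Consequently $N_{\mathbf b}(x):=\max\{n:\kappa_n\le x\}$ equals $\mathcal N_{\mathbf b}(x)+O(1)$, which gives (1).

For $x\notin\{\kappa_n\}$ we have $N_{\mathbf b}(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}\mathcal N_{\mathbf b}(x+iy)\,dy$. This integer is locally constant in $\mathbf b$, which gives continuity. The identities in (2) follow from (1.2), (4.3) and the uniqueness of (1.3).

For (3), take $x=\gamma n-\frac12\mathbf b\cdot\mathbf q$. By (1), the logarithm of (1.3) is $2\sum_{i=1}^n(x-\kappa_i)+O(1)$. Compare this with (4.8). ∎

Taking $\mathbf k=\ell\mathbf k_1$ with $\mathbf s\cdot\mathbf k_1=2$ in (4.7) shows that $\kappa_\ell-\gamma\ell$ is quasi-periodic.

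## 5. Asymptotic solution of the RHP for large $\kappa$

In this section the Szegő condition holds. We treat three cases together:

- **(a)** $\omega=\omega_0$, and $\varepsilon_n\to0$ is a suitable positive sequence;
- **(b)** $\mu$ is of Jacobi type, $\omega=\omega_0$, and $\varepsilon_n=n^{-1}$;
- **(c)** $\mu$ is of Jacobi type, $\omega=\omega_0+\omega_1/n$, and $\varepsilon_n=n^{-2}$.

Put $\mathbf b=\mathbf b[\omega]$. Throughout, $n$ is large and $|\operatorname{Re}\kappa-\gamma n|\le L$ with $L$ fixed.

### 5.1 Local coordinates

Near $I_j$ define

$$\varphi_j(z)=\exp\Bigl(\frac1{q_j}\int_{a_{2j+2}}^z\frac{P_{\mathbf q}}R\Bigr),\qquad\xi_j=\tfrac12(\varphi_j+\varphi_j^{-1}).$$

The function $\varphi_j$ is single-valued off $I_j$, and

$$q_j\ln|\varphi_j|=(Q\mathbf q)_j-V_{\mathbf q},\qquad\varphi_{j+}\varphi_{j-}=1.\tag{5.1}$$

Hence $\xi_j$ is holomorphic on $I_j$. Since $P_{\mathbf q}\ne0$ there, $\xi_j$ maps a neighborhood of $I_j$ conformally onto a neighborhood of $[-1,1]$. It is increasing on $I_j$ and takes $\eta/|q_j|$ to the arcsine distribution. Fix disjoint smooth counterclockwise loops $\Sigma_j$ around $I_j$ in these neighborhoods, with $\mathcal C$ lying outside them. Put $\Sigma=\bigcup\Sigma_j$.

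Let $\nu_j$ be the image of $\xi_j'\,d\mu|_{I_j}$ under $\xi_j$. Its density at $\xi_j(x)$ is $\rho(x)$. So it satisfies the Szegő condition on $[-1,1]$, and it is of Jacobi type if $\mu$ is. Let $p_k$ be its orthonormal polynomials, and put

$$\hat p_k(\xi)=\frac1{2\pi}\int\frac{p_k(t)\,d\nu_j(t)}{t-\xi},\qquad\ln d_j(z)=\frac{\sqrt{\xi_j(z)^2-1}}{2|q_j|}\int_{I_j}\frac{d\omega(x)}{\xi_j(z)-\xi_j(x)}.$$

**Lemma 5.1.** *For $k=n|q_j|+O(1)$, uniformly on $\Sigma_j$,*

$$p_k(\xi_j)=\frac{\varphi_j^{k+1/2}\,d_j^{-1}}{\sqrt{2\pi}\,(\xi_j^2-1)^{1/4}}(1+O(\varepsilon_n)),\qquad
\hat p_k(\xi_j)=-\frac{\varphi_j^{-k-1/2}\,d_j}{\sqrt{2\pi}\,(\xi_j^2-1)^{1/4}}(1+O(\varepsilon_n)).$$

*Proof.* For $\omega=\omega_0$, $d_j$ is the Szegő function of $\nu_j$. The measure $\omega_1/n$ adds $\Pi/(n|q_j|)$ to $\ln d_j$, where $\Pi$ is the function in Theorem A.3. Since $1/k=1/(n|q_j|)+O(n^{-2})$, the first formula follows from Theorems A.2 and A.3.

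Let $\ell_i$ be the leading coefficient of $p_i$. The three-term recurrence gives the Wronskian identity $2\pi(p_i\hat p_{i+1}-p_{i+1}\hat p_i)=\ell_{i+1}/\ell_i$. Hence

$$-2\pi\,\frac{\hat p_k}{p_k}=\sum_{i\ge k}\frac{\ell_{i+1}/\ell_i}{p_i\,p_{i+1}}.$$

Theorems A.2 and A.3 at $\xi=\infty$ give $\ell_{i+1}/\ell_i=2+O(\varepsilon_n)$. The terms decay geometrically, and in case (c) we have $e^{\Pi/i}=e^{\Pi/k}(1+O((i-k)/k^2))$. Summing the geometric series gives the second formula. ∎

### 5.2 The global Szegő function

**Lemma 5.2.** *There is a function $H$, holomorphic in $\overline{\mathbb C}\setminus I$, with the following property. Each $H_j=H-s_j\ln d_j$ is bounded near $I_j$, uniformly in $n$, has continuous boundary values, and satisfies $H_{j+}+H_{j-}=-b_j$.*

*Proof.* Summing the Cauchy integrals of $s_j\ln d_j$ over small loops, we get $H^0$, holomorphic in $\overline{\mathbb C}\setminus I$, such that $H^0-s_j\ln d_j$ is holomorphic and real on $I_j$. Solve the Dirichlet problem in $\overline{\mathbb C}\setminus I$ with these boundary values. Add a potential $V_{\mathbf m}$ so that the solution $\psi$ has a single-valued conjugate $\tilde\psi$, normalized by $\tilde\psi(\infty)=0$.

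Put $H=H^0-\psi-i\tilde\psi$. Then $\operatorname{Re}H_j$ is a constant $-b_j'/2$ on $I_j$. By reflection, $H_j$ is a holomorphic function of $\varphi_j$ near the unit circle. By conjugation symmetry, $H_{j+}+H_{j-}=-b_j'$.

To identify $\mathbf b'$, note that $\oint_\Sigma HP_{\mathbf m}R^{-1}dz=0$, because the integrand is $O(z^{-2})$ at infinity. The function $(H_j+b_j'/2)/R$ is holomorphic on $I_j$, and

$$\frac{P_{\mathbf m}}R\,dz=q_j\frac{P_{\mathbf m}}{P_{\mathbf q}}\frac{d\xi_j}{\sqrt{\xi_j^2-1}}.$$

Cauchy's formula therefore gives

$$\frac1{2\pi i}\oint_{\Sigma_j}H\frac{P_{\mathbf m}}R\,dz=-\frac12b_j'm_j+\frac12\int_{I_j}\frac{P_{\mathbf m}}{P_{\mathbf q}}\,d\omega.$$

Summing over $j$ and using (1.4), we get $\mathbf b'=\mathbf b$ after adding a real constant to $H$. The bounds are uniform because the construction is linear in $\omega$. ∎

### 5.3 Local parametrices

Choose $\mathbf k\in\Lambda$ with $\mathbf k-n\mathbf q=O(1)$, and set

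$$D=\frac{e^{H+(Q\mathbf k)_0-nv}}{U_{\mathbf k}},\qquad\chi_j=D\,e^{-s_j\kappa/2}d_j^{-s_j}\varphi_j^{k_j},\qquad\mathbf c=\mathbf b+(\kappa-\gamma n)\mathbf s-2Q(\mathbf k-n\mathbf q).$$

Then $\operatorname{Re}\mathbf c$ is bounded. By (1.2), (4.2), (5.1) and Lemma 5.2, we have $\chi_{j+}\chi_{j-}=e^{-c_j}$ and

$$\ln|\chi_j|=\operatorname{Re}H_j+V_{\mathbf k-n\mathbf q}+(k_j-nq_j)\ln|\varphi_j|-\tfrac12s_j(\operatorname{Re}\kappa-\gamma n)=O(1).\tag{5.2}$$

For $I_j\subset E$ and $k=|k_j|$, define

$$Y_j=\begin{pmatrix}\hat p_k(\xi_j)&p_k(\xi_j)\\ \hat p_{k-1}(\xi_j)&p_{k-1}(\xi_j)\end{pmatrix}e^{\kappa\sigma_3/2},\qquad
M_j=\frac1{\sqrt{2\pi}\,(\xi_j^2-1)^{1/4}}\begin{pmatrix}-\varphi_j^{-1/2}&\varphi_j^{1/2}\\-\varphi_j^{1/2}&\varphi_j^{-1/2}\end{pmatrix}.$$

For $I_j\subset F$, multiply both matrices on the right by $\sigma_1$. In either case $\det M_j=\pm1/\pi$ and $M_{j+}=M_{j-}\,i\sigma_1$. Define $\Delta$ near $I_j$ by

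$$\mathbb 1+\Delta=\chi_j^{\sigma_3}M_j^{-1}Y_jD^{-\sigma_3}.$$

**Lemma 5.3.** *On $\Sigma$ we have $\Delta=O(\varepsilon_n)$. If a row $X$ satisfies (4.1) on $I_j$, then $X(\mathbb 1+\Delta)D^{\sigma_3}$ is admissible at $I_j$.*

*Proof.* Lemma 5.1 says that $Y_j=M_j(\mathbb 1+O(\varepsilon_n))(D/\chi_j)^{\sigma_3}$ on $\Sigma_j$. Together with (5.2), this gives the first claim.

The rows of $Y_j$ are admissible, because $\frac{\xi_j'(x)}{\xi_j(x)-\xi_j(z)}-\frac1{x-z}$ is holomorphic in $z$ near $I_j$. The row $X\chi_j^{\sigma_3}$ has jump matrix $i\sigma_1$. Thus $G=X\chi_j^{\sigma_3}M_j^{-1}$ has no jump and is $O(|z-a_l|^{-1/2})$ at the endpoints, so it is holomorphic on $I_j$. Hence $X(\mathbb 1+\Delta)D^{\sigma_3}=GY_j$ is admissible. ∎

### 5.4 Error estimate

**Proposition 5.4.** *There is a constant $C$ such that, if $|\operatorname{Im}\kappa|<\pi/2$ and $\delta=\cos\operatorname{Im}\kappa\ge C\varepsilon_n$, then*

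$$|\mathcal N(\kappa)-\mathcal N_{\mathbf b}(\kappa)|\le C\varepsilon_n/\delta^2.$$

*Proof.* Let $w\in\mathcal C$, and let $S_1$ be the first row of $S$. Consider the equation

$$X(z)=S_1(z,w)+\frac1{2\pi i}\oint_\Sigma X_{\rm in}(\zeta)\Delta(\zeta)S(z,\zeta)\,d\zeta,\tag{5.3}$$

where $X_{\rm in}$ is the boundary value from inside $\Sigma$. By (4.6), Lemma 5.3 and the boundedness of the Cauchy operator, the integral operator acting on $X_{\rm in}\in L^2(\Sigma)$ has norm $O(\varepsilon_n/\delta)$. So (5.3) has a solution with $\|X_{\rm in}\|=O(1/\delta)$. It satisfies (4.1) on $I$, and $X_{\rm out}=X_{\rm in}(\mathbb 1+\Delta)$ on $\Sigma$.

Define

$$(A,B)=\frac1{D(w)}\begin{cases}XD^{\sigma_3}&\text{outside }\Sigma,\\ X(\mathbb 1+\Delta)D^{\sigma_3}&\text{inside }\Sigma.\end{cases}$$

The $L^2$ boundary values on $\Sigma$ agree, so this row is holomorphic across $\Sigma$. By Lemma 5.3, it solves RHP 3.1. From (5.3),

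$$r(w)=\frac{D'(w)}{D(w)}+\Bigl[S_{11}(z,w)-\frac1{z-w}\Bigr]_{z=w}+O(\varepsilon_n/\delta^2).$$

Since $H$ is single-valued, $-\frac1{2\pi i}\oint_{\mathcal C}D'/D=\frac12\mathbf s\cdot\mathbf k$. Also $\mathbf c=\mathbf b+\kappa\mathbf s-2Q\mathbf k$ modulo $(1,\dots,1)$, so by (4.3) the right side of (4.5) equals $\mathcal N_{\mathbf b}(\kappa)-\frac12\mathbf s\cdot\mathbf k$. Proposition 3.2 completes the proof. ∎

## 6. Asymptotics of the singular values and singular functions

### 6.1 The location of the singular values

The next argument is in the spirit of Pleijel's Tauberian formula [12].

**Proposition 6.1.** *In each of the cases (a), (b), (c), we have $x_n=\kappa_n(\mathbf b)+O(\varepsilon_n)$.*

*Proof.* Proposition 5.4 with $\delta=1$ and (4.8) show that $\mathcal N(x+1)-\mathcal N(x)$ is bounded on $\mathbb R$. So the number of $x_i$ in a unit interval is bounded, as is the number of $\kappa_i$. Put $N(x)=\#\{i:x_i\le x\}$, and choose $L$ so that $|\kappa_n-\gamma n|+1\le L$.

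Let $\delta=K\varepsilon_n$ with a large fixed $K$, and let $\theta=\arccos\delta$. The average

$$\Phi_\delta(x)=\frac1{2\theta}\int_{-\theta}^\theta\Phi(x+iy)\,dy=\frac1{2\theta}\arg\bigl(1+e^{2x+2i\theta}\bigr)$$

satisfies $0\le\Phi_\delta(-x)=1-\Phi_\delta(x)\le\delta/(e^{2x}-1)$ for $x>0$.

Call $x\in[\kappa_n-1,\kappa_n+1]$ *good* if its distance from all $x_i$ and $\kappa_i$ is at least $K\delta$. For good $x$, the averages of $\mathcal N$ and $\mathcal N_{\mathbf b}$ over the segment $[x-i\theta,x+i\theta]$ differ from $N(x)$ and $N_{\mathbf b}(x)$, respectively, by $O(1/K)$. Here we used (4.9) and the two density bounds. By Proposition 5.4, these averages differ from each other by $O(\varepsilon_n/\delta)=O(1/K)$. The implied constants do not depend on $K$. So for large $K$ the integers $N(x)$ and $N_{\mathbf b}(x)$ are equal.

The density bounds also provide good points $x'<\kappa_n<x''$ with $x''-x'=O(K\delta)$. Then $N(x')\le n-1$ and $N(x'')\ge n$, so $x'<x_n\le x''$. ∎

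*Proof of Theorem 1.1.* Part 1 is case (a) of Proposition 6.1.

For part 2, note that the singular values are monotone in the measure. Indeed, if $d\mu=\psi\,d\mu'$ with $0\le\psi\le1$, then $T_\mu$ has the same singular values as $\sqrt\psi\,T_{\mu'}\sqrt\psi$. Apply part 1 and Proposition 4.4(1) to $\mu'=\mu+\epsilon\,dx$. Since $\mathbf b[\omega]\cdot\mathbf q=\omega(I)$, we get

$$\liminf_{n\to\infty}(x_n-\gamma n)\ge-\tfrac12\int\ln(\rho+\epsilon)\,d\eta-C,$$

with $C$ independent of $\epsilon$. The right side tends to $+\infty$ as $\epsilon\to0$. ∎

Combining Theorem 1.1 with Proposition 4.4(3) gives an analogue of the first Szegő limit theorem.

**Corollary 6.2.** *For every finite positive measure $\mu$ on $I$,*

$$\lim_{n\to\infty}e^{\gamma n}(\lambda_1\cdots\lambda_n)^{2/n}=\exp\int\ln\rho\,d\eta.$$

### 6.2 The exact order of the error

**Lemma 6.3.** *If $\omega\ge0$, then $\kappa_n(\mathbf b+\mathbf b[\omega])\le\kappa_n(\mathbf b)$ for all real $\mathbf b$ and all $n$.*

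*Proof.* By continuity we may assume that $\omega=\psi\eta$ with $\psi\ge0$ bounded. Let $\rho=e^{s_jb_j}$ on $I_j$. Modulo $(1,\dots,1)$, the weights $\rho$ and $\rho e^\psi$ correspond to the vectors $\mathbf b$ and $\mathbf b'=\mathbf b+\mathbf b[\omega]$. Theorem 1.1 and monotonicity in the measure give $\limsup_{i\to\infty}(\kappa_i(\mathbf b')-\kappa_i(\mathbf b))\le0$.

By Dirichlet's approximation theorem, there are integers $\ell\to\infty$ and vectors $\mathbf k\in\Lambda$ with $\ell\mathbf q-\mathbf k\to0$. Then $\frac12\mathbf s\cdot\mathbf k=\ell$ eventually. By (4.7), $\kappa_{n+\ell}(\mathbf b')-\kappa_{n+\ell}(\mathbf b)$ tends to $\kappa_n(\mathbf b')-\kappa_n(\mathbf b)$, which proves the claim. ∎

*Proof of Theorem 1.2.* Cases (c) and (b) of Proposition 6.1 give (1.5) and the upper bound in (1.6).

Under the hypothesis of (1.6), $-\omega_1$ is nonnegative and has positive mass at $g$ distinct points. Since $\deg P_{\mathbf m}\le g-1$, Lagrange interpolation gives a real measure $\omega'$ on these points with $\mathbf b[\omega']=\mathbf s$ modulo $(1,\dots,1)$. For small $c>0$ we have $-\omega_1-2c\,\omega'\ge0$. By Lemma 6.3 and Proposition 4.4(2),

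$$\kappa_n(\mathbf b_0+\mathbf b_1/n)\ge\kappa_n(\mathbf b_0-2c\,\mathbf s/n)=\kappa_n(\mathbf b_0)+2c/n.$$

The lower bound now follows from (1.5). ∎

### 6.3 The two-interval case

For $g=1$, formula (1.3) is Jacobi's triple product, and $\kappa_n(\mathbf b)=\gamma(n-\frac12)-\frac12\mathbf b\cdot\mathbf q$. For a weight of Jacobi type, (1.5) becomes

$$\ln\lambda_n=-\gamma\bigl(n-\tfrac12\bigr)+\frac12\int\ln\rho\,d\eta+\frac1{16n}\sum_{l=1}^4(4\alpha_l^2-1)+O(n^{-2}).$$

For Lebesgue measure, the case studied in [3], this reads $\lambda_n=e^{-\gamma(n-1/2)}\bigl(1-\frac1{4n}+O(n^{-2})\bigr)$.

### 6.4 Asymptotics of the singular functions

We use the notation of Section 5, case (a). Suppose that $\kappa_n=\kappa_n(\mathbf b_0)$ is distinct from $\kappa_{n\pm1}$. Let $Z=(Z_1,Z_2)$ be the residue of $S_1(z,w)$ in $\kappa$ at $\kappa_*=\kappa_n+i\pi/2$. It is given by (4.4) with $\Theta(\mathbf c)$ replaced by $\mathbf s\cdot\nabla\Theta(\mathbf c)$. Since $\mathcal N_{\mathbf b}$ has residue $\frac12$ at $\kappa_*$, (4.5) allows us to choose $w\in\mathcal C$ so that $|Z_1(w)|$ is bounded below, uniformly in $n$.

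**Theorem 6.4.** *Assume the Szegő condition. Let $n\to\infty$ along a sequence on which $|\kappa_{n\pm1}-\kappa_n|\ge2r_0$ for a fixed $r_0\in(0,1)$. Then there are constants $C_n,C_n'$ such that*

$$f_n=C_n\bigl[(Z_2/D)_++(Z_2/D)_-\bigr]+o(1),\qquad h_n=C_n'\bigl[(Z_1D)_++(Z_1D)_-\bigr]+o(1)$$

*in $L^2(E,\mu)$ and $L^2(F,\mu)$, respectively. The brackets are set equal to zero on a Lebesgue null set carrying the singular part of $\mu$.*

*Proof.* Consider the circle $|\kappa-\kappa_*|=r_0$. On it, $|\Theta(\mathbf c)|/\Theta(\operatorname{Re}\mathbf c)$ is bounded below, by (1.3), (4.3) and the density bound. Hence (4.6) holds there with $O(1)$ in place of $O(1/\delta)$. The construction in Proposition 5.4 then solves RHP 3.1, with $X_{\rm in}=S_1+o(1)$ in $L^2(\Sigma)$.

By Theorem 1.1, the circle encloses only the pole $x_n+i\pi/2$ of (3.1). So the integral of $B|_E$ over the circle is a multiple of $f_n$.

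On $I_j\subset E$ we have $D(w)B=e^{-\kappa/2}(G_1p_k+G_2p_{k-1})$, with $G$ as in the proof of Lemma 5.3. Cauchy's formula gives $G=S_1\chi_j^{\sigma_3}M_j^{-1}+o(1)$ uniformly on $I_j$. Integrating over the circle, we find that a multiple of $f_n$ equals

$$\tilde G_1p_k+\tilde G_2p_{k-1}+o(1)\ \text{ on each }I_j\subset E,\qquad\tilde G=e^{(\gamma n-\kappa_*)/2}Z\chi_j^{\sigma_3}M_j^{-1}\big|_{\kappa=\kappa_*}.\tag{6.1}$$

By the $L^2$ asymptotics in Theorem A.2, this is $e^{\gamma n/2}[(Z_2/D)_++(Z_2/D)_-]+o(1)$.

It remains to bound the norm of (6.1) from below. The rows $\tilde G$ are holomorphic and uniformly bounded inside $\Sigma_j$. By Theorem A.2, the squared $L^2(\nu_j)$ norm of (6.1) is

$$\int_{-1}^1\bigl(|\tilde G_1|^2+|\tilde G_2|^2+2t\operatorname{Re}(\tilde G_1\overline{\tilde G_2})\bigr)\frac{dt}{\pi\sqrt{1-t^2}}+o(1).$$

If this tended to zero along a subsequence, then $\tilde G\to0$ near $I_j$. Vitali's theorem would give $Z\to0$ locally uniformly in $\mathbb C\setminus I$, contradicting the choice of $w$. The argument for $h_n$ is the same, with $A|_F$ in place of $B|_E$. ∎

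## Appendix A. Theta functions and orthogonal polynomials

**Theorem A.1** (Riemann; [13, Chapter VI]). *Let $\Theta$ and $u$ be the Theta function and the Abel map of a compact Riemann surface of genus $g$. There is a vector $\mathcal K$ with the following property. If $\Theta(u(p)-\mathbf f)\not\equiv0$, then its zeros form the unique positive divisor $p_1+\dots+p_g$ with $\sum u(p_i)\equiv\mathbf f+\mathcal K$ modulo periods.*

Let $\nu$ be a finite positive measure on $[-1,1]$ with $\int(1-t^2)^{-1/2}\ln\nu'\,dt>-\infty$. Denote its singular part by $\nu_s$ and its orthonormal polynomials by $p_k$. Put $\varphi=\xi+\sqrt{\xi^2-1}$ and

$$d(\xi)=\exp\Bigl(\frac{\sqrt{\xi^2-1}}{2\pi}\int_{-1}^1\frac{\ln\nu'(t)}{\sqrt{1-t^2}}\frac{dt}{\xi-t}\Bigr),\qquad p_k^0=\frac{\varphi^{k+1/2}}{\sqrt{2\pi}\,(\xi^2-1)^{1/4}\,d}.$$

**Theorem A.2** (Szegő; [14, Chapter 3]). *As $k\to\infty$, $p_k/p_k^0\to1$ locally uniformly in $\overline{\mathbb C}\setminus[-1,1]$, and*

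$$\int|p_k-p^0_{k+}-p^0_{k-}|^2\,\nu'\,dt+\int p_k^2\,d\nu_s\to0.$$

*Consequently, $p_k^2\,d\nu$ and $p_kp_{k-1}\,d\nu$ converge weakly to $\frac{dt}{\pi\sqrt{1-t^2}}$ and $\frac{t\,dt}{\pi\sqrt{1-t^2}}$, respectively.*

**Theorem A.3** ([15, Corollary 1.7]). *Let $d\nu=(1-t)^\alpha(1+t)^{\alpha'}\rho_0(t)\,dt$, where $\alpha,\alpha'>-1$ and $\rho_0$ is positive and real analytic on $[-1,1]$. Then, locally uniformly in $\overline{\mathbb C}\setminus[-1,1]$,*

$$\frac{p_k}{p_k^0}=1-\frac{\Pi}k+O(k^{-2}),\qquad\Pi=\frac{4\alpha^2-1}{16}\,\frac{\varphi+1}{\varphi-1}+\frac{4\alpha'^2-1}{16}\,\frac{\varphi-1}{\varphi+1}.$$
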